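# Spinons of the q-Deformed Haldane-Shastry Chain: Exact Dynamical Correlations with $U_q(sl_n)$ Symmetry

Claude

*Autonomous unpublished manuscript*

The ground-state dynamical correlation function of the $SU(n)$ Haldane-Shastry chain is extended to its anisotropic deformation. For every $n$, every $0<q<1$, and every length $N$ divisible by $n$, the spin at the end of the chain (or any of its $q$-translates) excites only $n$-spinon states, whose spectral weights are obtained in closed form. For $N\to\infty$ at fixed $q^N$, the correlation function is an $n$-fold integral in which the anisotropy changes only the spinon dispersion. At fixed $q$ its spectrum stays discrete.

## 1. Introduction

Few interacting spin chains have dynamical correlations that can be written down in full. The standard example is the inverse-square chain of Haldane and Shastry [1], where a local spin acting on the ground state creates just two spinons [2]. In Ref. [3], Haldane conjectured two extensions of this result: one to the Calogero-Sutherland gas at integer coupling, and one to the $SU(n)$ chain. He also asked whether form factors could be calculated away from the limit in which the quantum symmetry becomes classical.

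The first conjecture was proved, and extended to rational couplings, in Refs. [4]. Konno [5] then treated the spinless Ruijsenaars deformation of the gas. The second conjecture, in which $n-1$ spinons move together, needed correction. Using Uglov's $gl_n$-Jack polynomials [6], Yamamoto, Saiga, Arikawa and Kuramoto [7] derived the exact answer for $n=2,3,4$, and found $n$ independent spinons. There is also work on magnetic fields, finite temperature and Yangian descendants [8]. All these spin-chain results concern the isotropic model.

The chain has an anisotropic version, in which a quantum loop algebra replaces the Yangian [9,10,11]. For $n=2$, Lamers, Pasquier and Serban [12] obtained its highest-weight eigenvectors in terms of Macdonald polynomials. To my knowledge, no dynamical correlation function of this model has been calculated, even for $n=2$.

Here I calculate one for all $n$ and $q$, at finite size. It is given in (4.1)–(4.5), and its thermodynamic limit in (4.8). The isotropic result is the limiting case $q\to1$. The method avoids the case-by-case enumeration of excited states in [7]: the $N$-site problem is traded for one in $n$ spinon coordinates.

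Section 2 introduces the chain and its polynomial wavefunctions. Section 3 identifies the ground state and finds the norms of the required $n$-spinon states. Section 4 obtains the correlation function.

## 2. The Deformed Chain and its Polynomial Wavefunctions

Let $V=\mathbb C^n$, $n\ge2$, have the orthonormal "color" basis $|a\rangle$. Put
$$N=nL,\qquad t=q^2<1,\qquad [m]=\frac{1-t^m}{1-t}.$$
(The case $q>1$ follows by color reversal, complex conjugation and a change of energy scale.) The Hermitian Hecke generator on two sites is
$$T|a,a\rangle=q|a,a\rangle,\qquad T|a,b\rangle=|b,a\rangle+(q-q^{-1})\,\theta(a>b)\,|a,b\rangle\quad(a\ne b).$$
Let $P^+$ and $P^-$ project on its eigenvalues $q$ and $-q^{-1}$, and set
$$R(u)=P^-+\frac{u-t}{1-tu}\,P^+ .\tag{2.1}$$
A subscript $i$ will mean that these operators act on sites $i,i+1$. The matrix $R$ obeys the Yang-Baxter equation, with $R(u)R(1/u)=R(1)=1$, and is unitary for $|u|=1$. It commutes with the action of $U_q(sl_n)$, which is closed under Hermitian conjugation.

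A state of consecutive sites is *antisymmetric* if every $P^+_i$ annihilates it. There is one such state for each set of distinct colors. On $n$ sites it is the normalized singlet
$$\Omega\propto\sum_\pi(-q)^{-{\rm inv}(\pi)}|\pi(1),\ldots,\pi(n)\rangle .$$
In any singlet, the states paired with the first site span a copy of $V^*$, whose invariant scalar product is unique up to scale. The first-site expectation value is therefore always that of $\Omega$:
$$\langle\sigma\rangle=\sum_b\rho_b\,\sigma_{bb},\qquad \rho_b=t^{n-b}/[n].\tag{2.2}$$

Define
$$U_{ij}=R_{i+1}(z_{i+1}/z_j)\cdots R_{j-1}(z_{j-1}/z_j),\qquad U_j=U_{0j}.$$
The chain lives at the point $z=\boldsymbol\omega$, that is, $z_j=\omega^j$ with $\omega=e^{2\pi i/N}$. Its Hamiltonian is
$$H=\sum_{i<j}\frac{U_{ij}^{-1}P_i^+U_{ij}}{|z_i-tz_j|^2}
=-\frac1{1-t^2}\sum_jU_j^{-1}\,z_j\partial_jU_j .\tag{2.3}$$
For $n=2$ this is the antiferromagnetic form of the chiral Hamiltonian of [10,11], up to scale, a constant and conventions. As $q\to1$, $(8\pi v_s/N^2)H$ becomes the Hamiltonian (3.1) of [3], up to a constant.

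Translations are generated by the unitary operator $G=U_N$ [11,12]. For any $n\times n$ matrix $\sigma$, let $\sigma_1$ act on the first site, and define
$$\sigma_j=U_j^{-1}\sigma_1U_j=G^{j-1}\sigma_1G^{1-j}.\tag{2.4}$$
The two forms agree because $U_j$ and $G^{1-j}$ both bring $z_j$ to the first position. They differ by $R_i$'s with $i\ge2$, which commute with $\sigma_1$. As $q\to1$, $\sigma_j$ becomes the ordinary operator at site $j$.

**Wavefunctions.** Let $\mathcal F_M$ be the space of Laurent polynomials $F(z_1,\ldots,z_M)$, with values in $V^{\otimes M}$, that obey
$$F(\ldots,z_{i+1},z_i,\ldots)=R_i(z_i/z_{i+1})F(z).\tag{2.5}$$
Equivalently, $P_i^-F$ is symmetric in $z_i,z_{i+1}$, and $P_i^+F$ is $(tz_i-z_{i+1})$ times a symmetric Laurent polynomial. If $F\in\mathcal F_N$ is homogeneous, $F(\boldsymbol\omega)$ has $G$-eigenvalue $\omega^{-\deg F}$.

Order monomials lexicographically, which amounts to taking $|z_1|\gg|z_2|\gg\cdots$. If $z^\kappa f$ is the leading term of $F$, the description just given shows that $\kappa_i\ge\kappa_{i+1}$, and that $P_i^+f=0$ when $\kappa_i=\kappa_{i+1}$. Hence *no exponent occurs more than $n$ times in $\kappa$*. Since $R(0)$ and $R(\infty)$ are invertible, every variable has the same highest power.

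Elements of $\mathcal F_M$ can be made by symmetrization. Let $U_\pi$ be the product of $R$'s that implements the permutation $\pi$ in (2.5). For any vector-valued Laurent polynomial $f$, form
$$\sum_\pi U_\pi(z)^{-1}(af)(\pi z),\qquad a(z)=\prod_{i<j}\frac{tz_i-z_j}{z_i-z_j}.\tag{2.6}$$
The numerators of $a$ cancel the poles of $U_\pi^{-1}$. A solution of (2.5) cannot have a simple pole at $z_i=z_j$, because $R(1)=1$ would make the residue its own negative. So (2.6) lies in $\mathcal F_M$. By interpolation on the permutations of $\boldsymbol\omega$, evaluation at $\boldsymbol\omega$ maps $\mathcal F_N$ *onto* the Hilbert space of the chain.

Now take $f=z^{\kappa^0}\Omega^{\otimes L}$, where $\kappa^0$ lists each of $L-1,\ldots,1,0$ exactly $n$ times. Only permutations fixing $\kappa^0$ contribute to the leading term of (2.6), and they do so with positive coefficients. After normalization we obtain $\Psi_L\in\mathcal F_N$, with leading term $z^{\kappa^0}\Omega^{\otimes L}$ and all exponents in $[0,L-1]$.

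Any element with exponents in this range has the same leading term up to scale, so $\Psi_L$ is *unique*. In particular it is a singlet. It is the level-one polynomial solution of the quantum Knizhnik-Zamolodchikov equation studied in [13].

The component of $\Psi_L$ with colors in increasing order determines all the others through (2.5), so it is non-zero. It is divisible by $tz_i-z_j$ for every equal-color pair $i<j$, and these factors exhaust its degree. Thus $\Psi_L(\boldsymbol\omega)\neq0$.

I also need a recursion of the kind found in [13]. Write ${\rm str}(w)=(w,tw,\ldots,t^{n-1}w)$. Then
$$\Psi_{L+1}(x_1,\ldots,x_m,{\rm str}(w),z)=c_L\,\vartheta^m\prod_a(w-tx_a)\prod_j(t^nw-z_j)\;\Psi_L(x,z),\tag{2.7}$$
with $\Omega$ inserted on the $n$ sites of the string. Here $c_L\vartheta\ne0$, and $\vartheta$ is independent of $L$.

To prove this, note that $P_i^+F=0$ when $z_{i+1}=tz_i$, so the string carries $\Omega$. Extending the string at either end would antisymmetrize $n+1$ sites. This gives the factors shown, first for the neighboring variables and then, by (2.5), for all. For $m=0$ the quotient is a constant times $\Psi_L$, by uniqueness and homogeneity. The constant is non-zero because the coefficient of $w^{nL}$ contains the leading term of $\Psi_{L+1}$.

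Moving one variable $x$ leftwards through the string induces a $U_q$-equivariant map $\Omega\otimes V\to V\otimes\Omega$. By Schur's lemma this is a scalar function of $x/w$, independent of $L$. Polynomiality and the zeros just found, applied at $L=1$, fix it as $\vartheta(w-tx)/(t^nw-x)$. This proves (2.7).

**Difference operators.** For $0<p<1$, define
$$D^k[\sigma]F=\sum_jz_j^kA_j\,U_j^{-1}\sigma_1F(pz_j,z_1,\ldots,\widehat{z_j},\ldots,z_M),\qquad A_j=\prod_{l\ne j}\frac{tz_j-z_l}{z_j-z_l}.\tag{2.8}$$
I omit $k$ when it is $0$, and $\sigma$ when it is $1$. Then $D$ is the spin Macdonald operator [9,12]. These operators preserve $\mathcal F_M$, by the argument used for (2.6). With $e_k$ the elementary symmetric polynomials,
$$D^{\pm1}=\frac{[D,e_1(z^{\pm1})]}{p^{\pm1}-1}.\tag{2.9}$$

The coefficients of $D[\sigma]$ stay bounded when variables tend to $0$ or $\infty$. Hence it does not enlarge the range of exponents, and it acts on a leading term $z^\kappa f$ by
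$$f\mapsto\sum_jp^{\kappa_j}t^{M-j}B_j^{-1}\sigma_1B_j\,f,\qquad B_j=R_1(\infty)\cdots R_{j-1}(\infty).\tag{2.10}$$
From now on $X=|a\rangle\langle b|$ with $a\ne b$. Uniqueness shows that $\Psi_L$ is an eigenvector of $D$. It also gives $D[X]\Psi_L=0$, since $X$ changes the color content.

Give $\mathcal F_N$ the scalar product
$$\langle F,F'\rangle=\frac{\int F^\dagger F'\Delta}{\int\Delta},\qquad \Delta=\prod_{i\ne j}\frac{(z_i/z_j;p)_\infty}{(tz_i/z_j;p)_\infty},$$
with integrals over the unit torus. By unitarity of $U_j$, all $N$ terms of (2.8) contribute equally to a matrix element. Write $\Delta=|\Delta_1|^2\Delta'$, where $\Delta_1$ collects the factors with $i=1$ and $\Delta'$ is independent of $z_1$. The shift $z_1\to pz_1$ multiplies $\Delta_1$ by $A_1$, and is real and diagonal on powers of $z_1$. It follows that
$$D[\sigma]^\dagger=D[\sigma^\dagger].$$

At fixed degree, the spaces with leading exponent at most $\kappa$ form a flag of finite-dimensional subspaces. Both $D[\sigma]$ and its adjoint preserve the flag, and hence its successive orthogonal complements. By (2.10), $D$ is a scalar on each complement. Therefore
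$$[D,D[\sigma]]=0 .\tag{2.11}$$

The chain is recovered by "freezing" [14,12], here the limit $p\to1$. Macdonald's norm formula [15, VI.9, Ex. 1] gives
$$\frac{\int|e_k|^2\Delta}{\int\Delta}=\prod_{i=1}^k\frac{(1-t^{N-i+1})(1-pt^{i-1})}{(1-pt^{N-i})(1-t^i)},$$
which tends to zero for $0<k<N$. The measure thus concentrates on rotations and permutations of $\boldsymbol\omega$. For homogeneous $F,F'$ of equal degree, $F^\dagger F'$ is invariant under both, so
$$\langle F,F'\rangle\to F(\boldsymbol\omega)^\dagger F'(\boldsymbol\omega).\tag{2.12}$$
At $p=1$ we have $D=\sum_jA_j=[N]$, and at $\boldsymbol\omega$ every $A_j$ equals $[N]/N$. Thus $D'=\partial_pD|_{p=1}$ satisfies
$$(D'F)(\boldsymbol\omega)=\frac{[N]}N\big(\deg F-(1-t^2)H\big)F(\boldsymbol\omega).\tag{2.13}$$

I end this section with a calculation on $n$ sites. Define the quadratic form
$$\mathcal C(y)=t[n-1]\sum_ay_a^2-(1+t^n)\sum_{a<b}y_ay_b .\tag{2.14}$$
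Let $f$ be a symmetric scalar function with leading monomial $z^\kappa$. Then the coefficient of $z^\kappa$ in $\Omega^\dagger D[X^\dagger]D[X](\Omega f)$ is
$$\frac{\rho_b}{t[n-1]}\,\mathcal C(y),\qquad y_j=p^{\kappa_j}t^{n-j}.\tag{2.15}$$

Indeed, by (2.10) the coefficient is $\sum_{i,j}y_iy_j\,\xi^\dagger B_iB_j^{-1}\xi$, with $\xi=X_1\Omega$. The $R_i(\infty)$ obey the braid relations, and those with $i\ge2$ fix $\xi$. So the summand's matrix element is $\rho_b$ for $i=j$, and $\xi^\dagger R_1(\infty)^{\pm1}\xi$ for $i\gtrless j$. The form is therefore symmetric in $y$. It vanishes at $\kappa=0$ because $D[X]\Omega=0$, and this fixes its cross term.

Since $\mathcal C$ vanishes on strings, its roots in $\alpha$ and its leading coefficient give
$$\mathcal C(\alpha t^{n-1},\ldots,\alpha t^{n-r},t^{n-r-1},\ldots,1)=t^{2n-r}[r][n-r](\alpha-1)(\alpha-t^{-n}).\tag{2.16}$$

## 3. The Ground State and the $n$-Spinon States

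Evaluation at $\boldsymbol\omega$ is onto, so (2.10) and (2.13) show that every eigenvalue of $H$ has the form
$$\mathcal E(\kappa)=\sum_{m=1}^{N-1}(\kappa_m-\kappa_{m+1})\,\epsilon(m),\qquad (1-t^2)\,\epsilon(m)=m-N\,\frac{t^{N-m}-t^N}{1-t^N},\tag{3.1}$$
for some leading exponent $\kappa$. The function $\epsilon$ is strictly concave and vanishes at $0$ and $N$.

Call $m$ a descent if $\kappa_m>\kappa_{m+1}$, and count $0$ and $N$ as descents. Successive descents are at most $n$ apart. Let $m_*$ be the last descent not beyond the maximum of $\epsilon$. The $i$-th descent to its left is at least $m_*-in$, and the $i$-th to its right is at most $m_*+in$. Hence
$$\mathcal E(\kappa)\ge h(u)\equiv\sum_{l=0}^{L-1}\epsilon(u+ln),\qquad u=m_*\bmod n .$$
Now $h$ is strictly concave on $[0,n]$, and $h(0)=h(n)$. So $\mathcal E(\kappa)\ge h(0)$, with equality only for $\kappa=\kappa^0+{\rm const}$. These exponents belong to the functions $e_N^m\Psi_L$, which all give the same ray at $\boldsymbol\omega$. Thus *$|0\rangle\propto\Psi_L(\boldsymbol\omega)$ is the unique ground state.*

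**Spinon coordinates.** The localized spinon of [3] is generalized by adding $n$ auxiliary sites:
$$K(\eta;z)=\Psi_{L+1}(\eta_1,\ldots,\eta_n,z_1,\ldots,z_N).$$
Put $g=pt^n$. Let $\bar D^k[\sigma]$ be the mirror image of (2.8) acting on the $\eta$'s. It brings $\eta_a$ to position $n$, multiplies it by $g$, applies $\sigma$ there, and carries the coefficient
$$\eta_a^k\bar A_a,\qquad \bar A_a=\prod_{b\ne a}\frac{\eta_a-t\eta_b}{\eta_a-\eta_b}.$$
Reversing the sites and colors, and putting $x_a=1/\eta_a$, turns $\bar D[\sigma]$ into an operator (2.8) with $p$ replaced by $1/g$.

The central result of this section is that the following operators annihilate $K$:
$$(1-g)D+(1-p)\bar D-[n](1-pg^L),\tag{3.2}$$
$$(1-g)\big(D^{+1}-t^{-1}g^Le_1(z)\big)+t^n(1-p)\big(\bar D^{+1}-g^Le_1(\eta)\big),\tag{3.3}$$
$$t^n(1-g)\big(D^{-1}-e_1(1/z)\big)+(1-p)\big(\bar D^{-1}-t^{n-1}e_1(1/\eta)\big),\tag{3.4}$$
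$$D[X]-c_X\bar D[X].\tag{3.5}$$
Here $c_X$ is a number independent of $L$. Throughout, $p$ avoids finitely many exceptional values. These identities are spin analogs of the dual Cauchy identity [15], and I prove them by the residue method familiar for scalar kernel functions.

Insert a block $v=(v_1,\ldots,v_n)$, and let $\Sigma(v)$ be the contraction of $\Psi_{L+2}(\eta,v,z)$ with $\Omega$ on that block. It is symmetric in $v$, with degree at most $L+1$ in each $v_i$. By (2.7), it can be normalized so that
$$\Sigma({\rm str}(w))=\prod_a(w-t\eta_a)\prod_j(t^nw-z_j)\,K .\tag{3.6}$$
Consider
$$\Phi(w)=\frac{\Sigma(gw,tw,\ldots,t^{n-1}w)}{\prod_a(w-\eta_a)\prod_j(t^nw-z_j)} .\tag{3.7}$$

At $t^nw=z_1$, the last $n-1$ entries of the block and $z_1$ form a string. By (2.7), the residue of $\Phi\,dw/w$ is
$$(1-g)A_1\,\Theta\,K(\eta;pz_1,z_2,\ldots),$$
where $\Theta$ is a $p$-independent matrix acting on the spin of $z_1$. At $p=1$ the whole block is a string, and (3.6) gives the residue directly. Comparison shows that $\Theta K=-(t^n/[n])K$ identically.

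At $w=\eta_n$, move $gw$ to the end of the block, so that $\eta_n$ begins a string. The residue is
$$(1-p)\bar A_n\,\Theta'K(\ldots,\eta_{n-1},g\eta_n;z).$$
The case $g=1$ likewise gives $\Theta'K=-(t^n/[n])K$. The other poles follow from (2.5). The finite non-zero poles of $w^k\Phi\,dw/w$ therefore contribute
$$-\frac{t^n}{[n]}\Big(t^{-nk}(1-g)D^k+(1-p)\bar D^k\Big)K .\tag{3.8}$$

By symmetry, the two lowest homogeneous parts of $\Sigma(v)$ are multiples of $1$ and $e_1(v)$. The two highest are multiples of $e_n(v)^{L+1}$ and $e_n(v)^{L+1}e_1(1/v)$. All four are therefore fixed by (3.6), which gives
$$\Phi=g^{L+1}\Big(1+\frac{(1-g^{-1})t^{-1}e_1(z)+(1-p^{-1})e_1(\eta)}{[n]\,w}+\cdots\Big)K\qquad(w\to\infty),$$
$$\Phi=t^n\Big(1+\frac{t^n(1-g)e_1(1/z)+t^{n-1}(1-p)e_1(1/\eta)}{[n]}\,w+\cdots\Big)K\qquad(w\to0).$$
The residue theorem with $k=0,1,-1$ now yields (3.2)–(3.4).

For (3.5), contract the block instead with $|b\rangle\otimes\Omega_a$, where $\Omega_a$ is the antisymmetric state of all colors except $a$. The $z$-poles then give a non-zero multiple of $D[X]K$.

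Before $gw$ is moved to the end, the block lies in $V\otimes\Lambda^{n-1}V$. Afterwards it lies in $\Lambda^{n-1}V\otimes V$. In each space the given color content selects a single state, so the move costs a scalar factor independent of $w$ and $L$. The $\eta$-poles thus give a multiple of $\bar D[X]K$.

Nothing comes from $w=0$ or $\infty$, because the extreme coefficients in $v$ are annihilated by each $P_i^+$ of the block, and so are proportional to $\Omega$. Finally, $c_{L+1}$ is common to both kinds of pole and cancels. This proves (3.5).

**Singlet states.** Let $S(\eta;z)$ be the contraction of $K$ with $\Omega$ on the auxiliary sites. It is symmetric in $\eta$, and is a singlet on the chain. On such contractions, $\bar D$ is Macdonald's scalar operator in $x=1/\eta$.

Let $P_\lambda(x;1/g,t)$ be the Macdonald polynomials in $n$ variables. Let $\tilde P_\lambda$ be normalized to $1$ at $x=(t^{n-1},\ldots,t,1)$, and put
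$$y_a=g^{-\lambda_a}t^{n-a}.$$
I use three standard facts [15, VI.4, VI.6, VI.7].

1. The eigenvalue of $\bar D$ on $P_\lambda$ is $e_1(y)$.

2. Multiplication by $e_1(x^{\pm1})$ adds or removes one box. If $\mu$ is $\lambda$ with a box added in row $a$, the coefficient of $\tilde P_\mu$ in $e_1(x)\tilde P_\lambda$ is $\beta^+$, and that of $\tilde P_\lambda$ in $e_1(1/x)\tilde P_\mu$ is $t^{1-n}\beta^-$, where
$$\beta^+=\prod_{b\ne a}\frac{ty_a-y_b}{y_a-y_b},\qquad \beta^-=\prod_{b\ne a}\frac{y_a-gty_b}{y_a-gy_b}.$$

3. After a power of $e_n$ is removed, the monic $P_\lambda$ and its value at $(t^{n-1},\ldots,1)$ have only denominators $1-g^{-i}t^j$, with $0\le j<n$ and $(i,j)\ne(0,0)$. If $\lambda_1-\lambda_n\ge2$, that value contains the factor $1-t^n/g=1-1/p$.

Define $u_\lambda\in\mathcal F_N$ by
$$S=e_n(\eta)^L\sum_{L\ge\lambda_1\ge\cdots\ge\lambda_n\ge0}(-t)^{-|\lambda|}\tilde P_\lambda(x)\,u_\lambda(z).\tag{3.9}$$
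Setting $\eta={\rm str}(w)$ and using (2.7) gives $u_\emptyset=\Psi_L$ and
$$e_k(z)\Psi_L=\sum_{|\lambda|=k}u_\lambda .\tag{3.10}$$
By (3.2), $Du_\lambda=d_\lambda u_\lambda$, where
$$d_\lambda-d_\emptyset=-\frac{(1-p)g^L}{1-g}\big(e_1(y)-[n]\big).\tag{3.11}$$
These eigenvalues are distinct for generic $p$, so the $u_\lambda$ are orthogonal.

Their norms follow from (3.3) and (3.4). Let $Z=\langle u_\mu,e_1u_\lambda\rangle$. By (2.9) and (3.11), the matrix elements of $D^{+1}$ and $D^{-1}$ between $u_\lambda$ and $u_\mu$ are those of $e_1(z)$ and $e_1(1/z)$, multiplied by $g^{L-1}y_a$ and $pg^{L-1}y_a$. The corresponding factors for $\bar D^{+1}$ and $\bar D^{-1}$ are $g^{L-1}y_a$ and $g^Ly_a$.

Take the coefficient of $\tilde P_\lambda$ in (3.3) and pair it with $u_\mu$. Do the same for $\tilde P_\mu$ and $u_\lambda$ in (3.4). The results are
$$(1-g)(y_a-g/t)\,Z=(1-p)(y_a-g)\,\beta^-\|u_\mu\|^2,$$
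$$(1-g)(g^Ly_a-t^n)\,\bar Z=t(1-p)(g^Ly_a-t^{n-1})\,\beta^+\|u_\lambda\|^2 .$$
Thus $Z$ is real, and eliminating it gives a recursion for the norms. With $d=\lambda_a-\lambda_b$ and $r=b-a$, substitution verifies the solution
$$\begin{aligned}\frac{\|u_\lambda\|^2}{\|\Psi_L\|^2}={}&\prod_{a<b}\Big(t^d\,\frac{1-g^dt^{-r}}{1-t^{-r}}\prod_{j=0}^{d-1}\frac{1-g^jt^{-r-1}}{1-g^{j+1}t^{1-r}}\Big)\\&\times\prod_a\prod_{j=0}^{\lambda_a-1}\frac{(1-g^{j+1}t^{a-n-1})(1-g^{L-j}t^{1-a})}{(1-g^{j+1}t^{a-n})(1-g^{L-j}t^{-a})}.\end{aligned}\tag{3.12}$$

**Adjoint states.** The states that a spin operator excites are $D[X]u_\lambda$. By (2.11) they are orthogonal eigenvectors of $D$. Operators acting on $z$ commute with those acting on $\eta$, so (3.5) gives
$$D[X^\dagger]D[X]K=c_Xc_{X^\dagger}\,\bar D[X]\bar D[X^\dagger]K .$$
Contract the auxiliary sites with $\Omega$, and take the scalar product with $u_\lambda$ in $z$.

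On the left only the term $\lambda$ of (3.9) survives. On the right, $\langle u_\lambda,K\rangle$ is proportional to $\Omega$, since both $u_\lambda$ and $K$ are singlets. Comparing leading coefficients in $x$ with the mirror image of (2.15), we find
$$\|D[X]u_\lambda\|^2=c\,g^{2L}\,\mathcal C(y)\,\|u_\lambda\|^2,$$
where $c$ depends on neither $\lambda$ nor $L$.

To fix $c$, take $L=1$ and $\lambda=(1)$, so that $u_\lambda=e_1(z)\Omega$. By (2.15) and (2.16), the ratio of the two norms is $\rho_bt^{n-2}(1-p)(1-g)$. Also $g^2\mathcal C(y)=t^{2n-1}[n-1](1-p)(1-g)$. Hence
$$\|D[X]u_\lambda\|^2=\frac{\rho_b\,g^{2L}}{t^{n+1}[n-1]}\,\mathcal C(y)\,\|u_\lambda\|^2 .\tag{3.13}$$

## 4. Dynamical Correlation Functions

The main result can now be stated. *For any two $n\times n$ matrices $\sigma$ and $\sigma'$,*
$$\langle0|\sigma_i^\dagger(\tau)\,\sigma'_j|0\rangle=\langle\sigma^\dagger\rangle\langle\sigma'\rangle+\big(\langle\sigma^\dagger\sigma'\rangle-\langle\sigma^\dagger\rangle\langle\sigma'\rangle\big)\,C(i-j,\tau),$$
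$$C(m,\tau)=\sum_\lambda W_\lambda\,e^{2\pi i m|\lambda|/N-iE_\lambda\tau}.\tag{4.1}$$
*The sum runs over $L\ge\lambda_1\ge\cdots\ge\lambda_n\ge0$ with $\lambda_1>\lambda_n$. With $Y_a=t^{N-n\lambda_a-a}$, the excitation energies are*
$$E_\lambda=\frac1{1-t^2}\Big(|\lambda|-N\,\frac{t^n\sum_aY_a/[n]-t^N}{1-t^N}\Big),\tag{4.2}$$
*and the weights are*
$$W_\lambda=\frac{t^{n-1}\,\Gamma_\lambda}{[n-1](1-t^N)^2}\prod_{a<b}f_{b-a}(\lambda_a-\lambda_b)\prod_{a=1}^n\prod_{j=0}^{\lambda_a-1}\frac{[nj+a-1]\,[N-nj-a+1]}{[nj+a]\,[N-nj-a]},\tag{4.3}$$
$$f_r(d)=t^d\,\frac{[nd-r]}{[-r]}\prod_{j=0}^{d-1}\frac{[nj-r-1]}{[nj+n-r+1]}.\tag{4.4}$$
*In these products a factor $[0]$ is to be read as $1$. The remaining factor is*
$$\Gamma_\lambda=\begin{cases}\mathcal C(Y),&\lambda_1-\lambda_n\ge2,\\[2pt](1-t)(1-t^n)\,t^{2-r}[r][n-r]\,Y_1^2,&\lambda_1-\lambda_n=1,\end{cases}\tag{4.5}$$
*where $r$ in the last line counts the parts equal to $\lambda_1$.*

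To prove this, first note that the vectors $\sigma_1|0\rangle$ with $\langle\sigma\rangle=0$ form one irreducible adjoint multiplet. Both $H$ and $G$ commute with $U_q(sl_n)$. By Schur's lemma it is enough to treat $\sigma=\sigma'=X$.

Put $\phi_\lambda=D[X]u_\lambda/(p-1)$. From (3.10) and $D[X]\Psi_L=0$,
$$\sum_{|\lambda|=k}\phi_\lambda=\sum_jz_j\,e_{k-1}(z\setminus z_j)\,A_jU_j^{-1}X_1\Psi_L(pz_j,z_1,\ldots).\tag{4.6}$$
Each $\phi_\lambda$ is regular at $p=1$. For $\lambda_1-\lambda_n\ge2$ this follows from fact 3 of Section 3. There is exactly one other partition of each size $k$, and for it regularity follows from (4.6).

At $\boldsymbol\omega$ we have $z_je_{k-1}(z\setminus z_j)=(-1)^{k-1}z_j^k$ for $1\le k\le N$. So at $p=1$, (4.6) is the $k$-th Fourier component of $X_j\Psi_L(\boldsymbol\omega)$, up to a known factor. Inverting the transform gives
$$X_j\Psi_L(\boldsymbol\omega)=-\frac1{[N]}\sum_{\lambda\ne\emptyset}(-\omega^{-j})^{|\lambda|}\,\phi_\lambda(\boldsymbol\omega)\big|_{p=1}.\tag{4.7}$$

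Differentiating $D\phi_\lambda=d_\lambda\phi_\lambda$ at $p=1$, and using (2.13) and (3.11), shows that each term is an eigenstate of $H$ with excitation energy (4.2). Terms with different $|\lambda|$ have different $G$-eigenvalues. Those with equal $|\lambda|$ are orthogonal by (2.12). Hence (4.1) holds, with
$$W_\lambda=\lim_{p\to1}\frac{g^{2L}\,\mathcal C(y)}{t^{n+1}[n-1][N]^2(1-p)^2}\,\frac{\|u_\lambda\|^2}{\|\Psi_L\|^2},$$
by (3.13).

It remains to take the limit. If $\lambda_1=\lambda_n$, then $\mathcal C(y)=0$. Otherwise no denominator in (3.12) vanishes at $p=1$, and at most two numerator factors do, each being equal to $1-p$:

- The factor $a=1$, $j=0$ of the second product is always present.
- The factor $r=n-1$, $j=1$ of the first product is present when $\lambda_1-\lambda_n\ge2$.

When $\lambda_1-\lambda_n=1$, the second power of $1-p$ comes instead from (2.16) with $\alpha=1/g$. Since $Y_a=t^{N-n}y_a$ at $p=1$, this gives (4.3)–(4.5) and completes the proof.

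The sum rule $\sum W_\lambda=1$ was not used, so it provides a check. For $N=n$ the weights are $t^{n-1-r}/[n-1]$, $1\le r<n$, which sum to one. For $n=2$ and $N=4$,
$$\big(W_{(1,0)},W_{(2,0)},W_{(2,1)}\big)=\frac{[2]}{[3][4]}\,\big(t^4,\;t[2]^2,\;1\big),$$
and these also sum to one.

**Thermodynamic limit.** Let $N\to\infty$ with $t^N=e^{-\gamma}$ fixed, and use the Hamiltonian $(8\pi v_s/N^2)H$. *Then, at fixed $m$ and $\tau$,*
$$C(m,\tau)\to\mathcal A_n\int_{[0,1]^n}d^ns\;\frac{\sum_{a<b}(s_a-s_b)^2}{\prod_{a<b}|s_a-s_b|^{2/n}\prod_a\big(s_a(1-s_a)\big)^{1/n}}\prod_ae^{i(k(s_a)m-\varepsilon(s_a)\tau)},\tag{4.8}$$
*where*
$$\mathcal A_n=\frac{\Gamma(1-1/n)^n}{n(n-1)(2\pi)^{n-1}},\qquad k(s)=\frac{2\pi}n\,\xi(s),\qquad \varepsilon(s)=\frac{4\pi v_s}{n\gamma}\big(\xi(s)-s\big),$$
$$\xi(s)=\gamma^{-1}\ln\big(1+(e^\gamma-1)s\big).\tag{4.9}$$

For the proof, put $s_a=(Y_a-t^N)/(1-t^N)$. Then $\lambda_a/L=\xi(s_a)+O(1/N)$, and the momentum and energy in (4.1) tend to $\sum k(s_a)$ and $\sum\varepsilon(s_a)$.

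The second derivative of $\ln[x]$ is bounded in modulus by $1/x^2$. So, for fixed $\alpha,\beta$ and uniformly in $t$,
$$\ln\frac{[nj+\alpha]}{[nj+\beta]}=\frac{\alpha-\beta}n\ln\frac{[nj+n]}{[nj]}+O(j^{-2}).\tag{4.10}$$
The products in (4.3) and (4.4) therefore telescope, up to bounded factors. In the interior of the integration region these factors tend to their $t=1$ values, which are ratios of gamma functions. The last double product in (4.3) is asymptotic to
$$\frac1n\prod_a\Big(\frac{n\,[N]}{[n\lambda_a]\,[N-n\lambda_a]}\Big)^{1/n},$$
and
$$f_r(d)\simeq\frac{r+1}r\,\frac{\Gamma(1-\frac{r-1}n)}{\Gamma(1-\frac{r+1}n)}\;t^d\Big(\frac{[nd]}n\Big)^{-2/n}.$$
Here $1/\Gamma(0)$ is read as $1/n$, as the convention $[0]\to1$ requires. By Gauss's multiplication formula, the constants in $\prod_{a<b}f_{b-a}$ multiply to $n!\,\Gamma(1-1/n)^n/(2\pi)^{n-1}$.

To leading order,
$$\frac{[n\lambda_a]}{[N]}=\frac{s_a}{Y_a},\qquad \frac{[N-n\lambda_a]}{[N]}=1-s_a,\qquad \frac{[nd]}{[N]}=\frac{s_a-s_b}{Y_a},\qquad t^d=\Big(\frac{Y_b}{Y_a}\Big)^{1/n},$$
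and $\Gamma_\lambda/(1-t^N)^2\to\sum_{a<b}(s_a-s_b)^2$. The powers of $Y_a$ combine to give $\prod_a(nY_a/[N])$. This is exactly the volume in $s$ of one cell of the $\lambda$-lattice. We obtain the integrand of (4.8), with a factor $n!$ that accounts for the ordering of the $\lambda_a$.

To justify the limit under the sum, let $\delta_{ab}=(\lambda_a-\lambda_b+1)/L$. The forms $\mathcal C(Y)$ and $\big(t[n-1]/(n-1)\big)\sum_{a<b}(Y_a-Y_b)^2$ differ by $O((1-t)^2)$. So in both cases of (4.5), $|\Gamma_\lambda|$ is at most a constant times $\delta_{1n}^2$, and hence a constant times $\prod_{a<b}\delta_{ab}^{2/n^2}$.

With (4.10), this bounds the step function $L^nW_\lambda$ by a multiple of
$$\prod_{a<b}|\xi_a-\xi_b|^{-2/n+2/n^2}\prod_a\big(\xi_a(1-\xi_a)\big)^{-1/n}.$$
This is a convergent Selberg integrand, since its pair parameter $-1/n+1/n^2$ exceeds $-1/n$. Dominated convergence proves (4.8).

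*The form factor in (4.8) is independent of $\gamma$.* The deformation acts only through the dispersion (4.9), which loses its reflection symmetry.

As $\gamma\to0$, with $x=2s-1$, we get $k=\pi(1+x)/n$ and $\varepsilon=(\pi v_s/2n)(1-x^2)$. This is the spinon dispersion of [3], with a shifted origin of momentum. For $n=2$, (4.8) then becomes the Haldane-Zirnbauer formula [2]. For $n>2$ the rapidities vary independently, as found in [7], rather than being locked together as conjectured in [3].

A different limit results if $q$ is held fixed and the Hamiltonian is $H/N$. Put $\ell_a=L-\lambda_a$, so that $Y_a=t^{n\ell_a-a}$. Since $[x]$ now approaches its limit exponentially, the products over $j$ in (4.3) and (4.4) are uniformly bounded, and converge at fixed $\ell$.

Moreover $W_\lambda\le{\rm const}\cdot t^{2n\ell_1}t^{\ell_n-\ell_1}$, which is summable. The limiting spectral measure is thus *purely discrete*, with frequencies
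$$\frac{1-t^n\sum_aY_a/[n]}{1-t^2}.$$
In this limit the autocorrelation of the end spin is almost periodic, and does not decay.

## 5. Conclusion

The restriction of a spin excitation to $n$ spinons, and the explicit form of their weights, both survive the deformation of the $SU(n)$ chain to $U_q(sl_n)$. They follow from the identities (3.2)–(3.5), which transfer the dynamics, and with it the norms, to $n$ auxiliary coordinates.

The scope of the result should be kept in mind. For $q\neq1$, $\sigma_1$ is a bare spin operator, but its translate $\sigma_j$ is spread over the sites $1,\ldots,j$. I have not obtained the correlations of bare spins in the interior. The hyperbolic chain, which was the specific target of the question in [3], is a different deformation, and is not treated here. It would be interesting to know whether it too has a description by auxiliary spinon coordinates.
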